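\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bd}{\partial_{\infty}M}
\newcommand{\Td}{\operatorname{Td}}

\begin{document}

\title{Regularity at infinity of Hadamard manifolds with compact quotient: Ballmann's theorem for the $p$-Laplace and minimal hypersurface equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a Hadamard manifold of dimension at least two which admits a compact quotient, and let
\[
\Q[u]:=\operatorname{div}\left(\frac{a(|\nabla u|)}{|\nabla u|}\nabla u\right),
\]
where $a$ is increasing and $ta'(t)/a(t)$ lies between two positive constants near $t=0$. We prove that $M$ is regular at infinity with respect to $\Q$ if and only if it has rank one. Hence the asymptotic Dirichlet problem for the $p$-Laplacian, for any $p>1$, or for the minimal hypersurface equation, is solvable for all continuous data exactly when $M$ is neither a Riemannian product nor a symmetric space of higher rank. For the Laplacian this is a theorem of Ballmann. A rank one manifold may contain flats, and then it has neither a negative upper curvature bound nor strict convexity at infinity. We show that every star-shaped subset nevertheless has a barrier which decays exponentially with the distance. We also prove that these equations have nonconstant bounded entire solutions unless $M$ is flat, and that solvability can fail when the quotient only has finite volume.
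\end{abstract}

\section{Introduction}

\qquad Let $M$ be a Hadamard manifold, that is, a complete simply connected Riemannian manifold with sectional curvature $K_M\leq0$, of dimension $n\geq2$. We write $\overline M=M\cup\bd$ for its compactification with the cone topology. We say that $M$ \emph{admits a compact quotient} if $M/\Gamma$ is compact for some discrete group $\Gamma$ of isometries, which may have torsion.

We study the equation
\begin{equation}\label{Q}
\Q[u]:=\operatorname{div}\left(\frac{a(|\nabla u|)}{|\nabla u|}\nabla u\right)=0,
\end{equation}
where $a\in C^0([0,\infty))\cap C^1((0,\infty))$ and, for some constants $0<\alpha\leq\beta$,
\begin{align}
&a(0)=0,\qquad a'(t)>0\ \text{ for }t>0;\label{a1}\\
&\alpha\leq ta'(t)/a(t)\leq\beta\ \text{ for }0<t\leq1.\label{a2}
\end{align}
The main examples are the $p$-Laplacian $\Delta_p$, $p>1$, with $a(t)=t^{p-1}$, and the minimal hypersurface operator $\mathcal M$, with $a(t)=t/\sqrt{1+t^2}$. The asymptotic Dirichlet problem is \emph{solvable} if every $\varphi\in C^0(\bd)$ is the restriction of some $u\in C^0(\overline M)$ which solves \eqref{Q} weakly in $M$.

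\bigskip
For the Laplacian, solvability was proved by Anderson \cite{A} and Sullivan \cite{Su} under pinched negative curvature; see also Choi \cite{Ch}. The main theorem in nonpositive curvature is due to Ballmann \cite{B3}: the problem is solvable if $M$ admits a compact quotient and has \emph{rank one}, which means that some geodesic has no nonzero parallel Jacobi field orthogonal to it. By the rank rigidity theorem \cite{B2}, \cite{BS}, a Hadamard manifold with compact quotient has rank one unless it is a Riemannian product or a symmetric space of rank at least two. One point at which all sectional curvatures are negative is enough for rank one. Gromov's graph manifolds give examples with no such point. The linear theory was developed further in \cite{BL}, \cite{CFL} and \cite{LZ}.

The nonlinear theory has so far followed the first of these two lines. Holopainen \cite{H} solved the problem for $\Delta_p$ under pinched negative curvature. Ripoll and Telichevesky \cite{RT} treated a general class of operators \eqref{Q}. They call $M$ \emph{regular at infinity} with respect to $\Q$ if there are barriers of every height at every point of $\bd$ (see Definition \ref{reg}), and they observe that this gives solvability when the equation is well behaved on bounded sets. We use the latter requirement in the following form:
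\begin{enumerate}
\item[\textbf{(a)}] on each geodesic ball, any smooth boundary values are attained continuously by a solution of \eqref{Q};
\item[\textbf{(b)}] a uniformly bounded sequence of solutions on a ball has a subsequence which converges locally uniformly to a solution.
\end{enumerate}
They prove regularity at infinity when $K_M\leq-k^2<0$ and $M$ satisfies their \emph{strict convexity condition}, which asks for small neighborhoods of points of $\bd$ with convex complement. Results under weaker negative curvature bounds can be found in \cite{HV}, \cite{CHR1} and \cite{CHR2}. Holopainen, Lang and V\"ah\"akangas \cite{HLV} solved the problem for $\Delta_p$ on a large class of Gromov hyperbolic spaces.

None of these nonlinear results applies to a manifold which contains a flat plane. Such a manifold is not Gromov hyperbolic, and its curvature is not negative outside any compact set. Strict convexity fails too, since a convex set which contains all of a flat plane except a narrow sector contains the whole plane. Ballmann's proof does not apply to \eqref{Q} either. It rests on random walks and harmonic measure, whereas $p$-harmonic measure, for $p\neq2$, is not even subadditive on null sets \cite{LMW}.

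\bigskip
In this paper we prove Ballmann's theorem for all the operators \eqref{Q}--\eqref{a2}. The role of convex sets is taken by a much larger class.

\begin{definition}
A closed set $A\subset M$ is \emph{star-shaped} if there is a point $o\in A$ such that the geodesic segment $[o,z]$ lies in $A$ for every $z\in A$.
\end{definition}

We show that if $M$ has rank one and admits a compact quotient, then every star-shaped set $A$ has barriers of any height which decay exponentially with the distance to $A$ (Theorem \ref{barriers}). The complement of a truncated cone is star-shaped, so $M$ is regular at infinity. The converse also holds. Thus \emph{a Hadamard manifold with compact quotient is regular at infinity with respect to $\Q$ if and only if it has rank one} (Theorem \ref{char}). In particular, on these manifolds regularity at infinity does not depend on the operator.

It follows that the asymptotic Dirichlet problems for $\mathcal M$ and for $\Delta_p$, $1<p<\infty$, are solvable exactly in rank one (Theorem \ref{main}), and that these equations have nonconstant bounded entire solutions exactly when $M$ is not flat (Theorem \ref{liouville}). Compactness of the quotient cannot be replaced by finite volume (Remark \ref{finite}). We need no growth condition on $a$ at infinity. Near the origin, however, \eqref{a2} is stronger than the condition $a(t)\geq t^q$ of \cite{RT}, and we do not know whether the latter would suffice.

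\bigskip
The proof has three steps. Consider sets at distance about $s$ from a point $x$ whose points can be joined, without coming near $x$, by curves of length $O(s)$. Let $m_*\in[0,1]$ be the largest value at $x$ that the nonlinear harmonic measure of such sets can retain as $s\to\infty$. First, rank one allows us to move an extremal set far from itself by an element of $\Gamma$. Comparing the two copies gives $m_*\leq1/2$. This uses the identity $\Q[1-u]=-\Q[u]$ in place of additivity. Second, an estimate across two consecutive scales gives $m_*\leq m_*^2$, so that $m_*=0$. Third, on a large sphere about $x$, the points where the distance to a star-shaped set has not grown substantially form a set of the above kind. This gives the exponential decay.

The extremal argument in the first step is modeled on the classical proof, by the maximum principle, that stationary measures of random walks have no atoms; compare \cite[Chapter III]{B4}. The weighted energy estimate in Lemma \ref{agmon} follows the method of Agmon \cite{Ag}. The idea of combining a spectral gap with the length of detours around a ball goes back to Ancona \cite{An}.

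\section{The asymptotic Dirichlet problem for Hadamard manifolds of rank one which admit a compact quotient}

We denote by $B(x,r)$ and $S(x,r)$ the open geodesic ball and the geodesic sphere. For a tangent vector $w\neq0$ put $X_a(w)=a(|w|)w/|w|$, and put $X_a(0)=0$. A \emph{subsolution} of \eqref{Q} in an open set $O$ is a locally Lipschitz function $v$ such that
\[
\int_O\langle X_a(\nabla v),\nabla\eta\rangle\leq0
\]
for every Lipschitz $\eta\geq0$ with compact support in $O$. A \emph{supersolution} satisfies the opposite inequality, and a \emph{solution} satisfies both. These notions are local, and they are preserved by isometries and by adding constants. Since $X_a$ is odd, $v$ is a subsolution if and only if $-v$ is a supersolution.

\begin{definition}\label{reg}
$M$ is \emph{regular at infinity with respect to $\Q$} if, for every $H>0$, every $\xi\in\bd$ and every neighborhood $\Omega$ of $\xi$ in $\overline M$, there is a supersolution $\Sigma\geq0$ in $M$ such that $\Sigma\geq H$ on $M\setminus\Omega$ and $\Sigma(x)\to0$ as $x\to\xi$. We call $\Sigma$ a \emph{barrier of height $H$} for $\xi$ and $\Omega$.
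\end{definition}

This is \cite[Definition 2]{RT}, stated here for neighborhoods in $\overline M$ and weak supersolutions. The corresponding lower barrier is $-\Sigma$. We recall two standard facts.

\begin{lemma}\label{comp}
Let $v$ be a subsolution in $O$.
\begin{enumerate}
\item[(i)] If $w$ is a supersolution in $O$ and $\{v>w\}$ is relatively compact in $O$, then $v\leq w$. In particular, if $O$ is bounded, $v,w\in C^0(\overline O)$ and $v\leq w$ on $\partial O$, then $v\leq w$.
\item[(ii)] If $w$ is a subsolution in $O$, then so is $\max\{v,w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{a1}, $\langle X_a(w_1)-X_a(w_2),w_1-w_2\rangle>0$ for $w_1\neq w_2$. In (i), testing both inequalities with $(v-w)^+$ shows that this function has zero gradient, so it vanishes. For the second assertion, replace $w$ by $w+\tau$ and let $\tau\downarrow0$. In (ii), put $\theta=\min\{1,(v-w)^+/\tau\}$, test $v$ with $\eta\theta$ and $w$ with $\eta(1-\theta)$, and add. The term containing $\nabla\theta$ is nonnegative. Discard it and let $\tau\downarrow0$.
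\end{proof}

The next result is \cite[Theorem 4]{RT}. We include its proof to show that no negative curvature bound is needed.

\begin{theorem}\label{ab}
Let $M$ be regular at infinity with respect to $\Q$, and assume \textbf{(a)} and \textbf{(b)}. Then the asymptotic Dirichlet problem has a unique solution for every $\varphi\in C^0(\bd)$.
\end{theorem}

\begin{proof}
Extend $\varphi$ to $\phi\in C^\infty(M)\cap C^0(\overline M)$, fix $o\in M$, and let $u_k$ be the solution in $B(o,k)$ with boundary values $\phi$. Then $|u_k|\leq\max|\phi|$, so a subsequence converges locally uniformly to a solution $u$ in $M$. Given $\xi\in\bd$ and $\varepsilon>0$, choose a neighborhood $\Omega$ of $\xi$ on which $|\phi-\varphi(\xi)|<\varepsilon$, and a barrier $\Sigma$ of height greater than $2\max|\phi|$. Then $|\phi-\varphi(\xi)|\leq\varepsilon+\Sigma$ in $M$. By Lemma \ref{comp} the same inequality holds for each $u_k$, and hence for $u$. Thus $u(x)\to\varphi(\xi)$ as $x\to\xi$. Uniqueness follows from Lemma \ref{comp}.
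\end{proof}

Our main result is the following.

\begin{theorem}\label{barriers}
Let $M$ be a rank one Hadamard manifold which admits a compact quotient, and let $a$ satisfy \eqref{a1} and \eqref{a2}. There is $\delta>0$, and for every $H>0$ there is a constant $C_H$, with the following property. For every star-shaped set $A\subset M$ there is a supersolution $\Sigma$ of \eqref{Q} in $M$ such that
\[
\Sigma\geq H\ \text{ on }A,\qquad 0\leq\Sigma\leq C_H\,e^{-\delta\, d(\cdot,A)}\ \text{ in }M.
\]
In particular, $M$ is regular at infinity with respect to $\Q$.
\end{theorem}

For the rest of this section $M$ has rank one and $\Gamma$ is a discrete cocompact group of isometries. Unless otherwise indicated, constants depend only on $M$, $\alpha$ and $\beta$.

Since the curvature is bounded, there is $\kappa>0$ such that $\Delta d(z,\cdot)\leq\kappa$ outside $B(z,1)$ for all $z$. Hence balls of radius $R$ have volume at most $Ce^{\kappa R}$. The group $\Gamma$ contains a nonabelian free subgroup \cite[Section III.3]{B4}, so it is not amenable. By \cite{Br} and \cite{K}, $M$ therefore has a positive Cheeger constant $h$:
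\begin{equation}\label{cheeger}
h\int_M|f|\leq\int_M|\nabla f|\qquad\text{for all compactly supported Lipschitz }f.
\end{equation}

We shall often multiply subsolutions by constants, which changes the equation. For this reason we work with a whole family of operators. Let $\mathcal E$ be the set of functions $b\in C^0([0,\infty))\cap C^1((0,\infty))$ which satisfy \eqref{a1} and
\[
b(1)=1,\qquad \alpha\leq tb'(t)/b(t)\leq\beta\quad\text{for all }t>0 .
\]
We speak of $b$-subsolutions, and so on, when $a$ is replaced by $b$. If $v$ is a $b$-subsolution and $\lambda>0$, then $v/\lambda$ is a $b_\lambda$-subsolution, where
\begin{equation}\label{scale}
b_\lambda(t):=b(\lambda t)/b(\lambda),\qquad b_\lambda\in\mathcal E .
\end{equation}
The following local estimates are due to Lieberman \cite[Section 1]{L}. We apply them in normal coordinates. The constants are uniform in $x\in M$ and $b\in\mathcal E$.
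\begin{enumerate}
\item[(L1)] A $b$-subsolution $v\geq0$ in $B(x,2)$ satisfies $v(x)^{1+\beta}\leq C\int_{B(x,1)}v^{1+\beta}$.
\item[(L2)] For each $L>0$ there are $q_L,C_L>0$ such that every bounded $b$-supersolution $w\geq0$ in $B(x,4L)$ satisfies
\[
\Big(\int_{B(x,L)}w^{q_L}\Big)^{1/q_L}\leq C_L\inf_{B(x,L)}w .
\]
\item[(L3)] For each $r>0$, the weak $b$-solutions with $|u|\leq1$ in $B(x,r)$ have uniformly bounded and uniformly H\"older continuous gradients in $B(x,r/2)$.
\end{enumerate}
We also use the standard existence theorem:
\begin{enumerate}
\item[(L4)] If $U$ is a bounded open set with an exterior ball at every boundary point and $f$ is Lipschitz, there is a $b$-solution $u\in C^1(U)\cap C^0(\overline U)$ with $u=f$ on $\partial U$.
\end{enumerate}
Here $u$ minimizes the convex functional $\int_U\int_0^{|\nabla u|}b(t)\,dt$ with boundary values $f$. It is bounded by truncation and is $C^1$ by (L3). Radial functions of the type \eqref{g} below, centered in the exterior balls, are barriers at the boundary.

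For a closed set $E\subset M$, let $\mathcal S(E)$ be the set of all functions $v:M\setminus E\to[0,1]$ which vanish outside a bounded set and are $b$-subsolutions in $M\setminus E$ for some $b\in\mathcal E$. By Lemma \ref{comp}, $\mathcal S(\emptyset)=\{0\}$. Theorem \ref{barriers} will be deduced from the following a priori estimate.

\begin{theorem}\label{decay}
There is $\delta>0$ such that $v\leq16\,e^{-\delta\, d(\cdot,A)}$ for every star-shaped set $A$ and every $v\in\mathcal S(A)$.
\end{theorem}

We denote by $d_{x,r}$ the length metric of $M\setminus B(x,r)$. Thus $d_{x,r}(y,z)$ is the infimum of the lengths of the curves from $y$ to $z$ which avoid $B(x,r)$. It is finite since $n\geq2$. We first show that $E$ has little influence on points from which it can be reached only by passing near $x$ or by a long detour.

\begin{lemma}\label{agmon}
There are constants $K\geq4$ and $C$ with the following property. Let $1\leq r\leq R$, let $E\subset\overline B(x,R)\setminus B(x,r)$ be closed, and let $v\in\mathcal S(E)$. If
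\[
d(x,y)\geq Kr\qquad\text{and}\qquad d_{x,r}(y,E)\geq KR,
\]
then $v(y)\leq Ce^{-r}$.
\end{lemma}

\begin{proof}
Let $v$ be a $b$-subsolution, and put $G(t)=tb(t)$ and $W=G(v)+G(|\nabla v|)$. We have $G'\leq(1+\beta)b$, and $G(t)\geq t^{1+\beta}$ for $t\leq1$. Considering separately $t\leq\tau s$ and $t>\tau s$, we also get
\begin{equation}\label{young}
b(s)t\leq\tau G(s)+\tau^{-\beta}G(t),\qquad s,t\geq0,\quad 0<\tau\leq1 .
\end{equation}
Let $\zeta\geq0$ be locally Lipschitz in $M$ and vanish near $E$. The test function $\zeta v$ gives
\begin{equation}\label{test}
\int\zeta\,G(|\nabla v|)\leq\int b(|\nabla v|)\,v\,|\nabla\zeta|\leq\int W|\nabla\zeta| .
\end{equation}

We draw two consequences. First, suppose that $d(z,E)\geq1$. Take $\zeta=\chi^{1+\beta}$, where $0\leq\chi\leq1$, $\chi=1$ on $B(z,1/2)$, $\chi=0$ outside $B(z,3/4)$ and $|\nabla\chi|\leq4$. By \eqref{young} with $\tau=\chi/(8+8\beta)$, the middle integrand in \eqref{test} is at most $\frac12\zeta G(|\nabla v|)+C$. Hence
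\begin{equation}\label{cacc}
\int_{B(z,1/2)}W\leq C\qquad\text{whenever }d(z,E)\geq1 .
\end{equation}
Second, for general $\zeta$, we apply \eqref{cheeger} to $\zeta G(v)$ and then use \eqref{young}:
\begin{align*}
h\int\zeta G(v)&\leq\int G(v)|\nabla\zeta|+(1+\beta)\int\zeta\,b(v)|\nabla v|\\
&\leq\int G(v)|\nabla\zeta|+\frac h2\int\zeta G(v)+C\int\zeta G(|\nabla v|).
\end{align*}
Together with \eqref{test}, this gives a constant $C_0$ such that
\begin{equation}\label{energy}
\int\zeta W\leq C_0\int W|\nabla\zeta| .
\end{equation}

Now put $\varepsilon=1/(2C_0)$, $F=E\cup\overline B(x,r)$ and $\psi=d_{x,r}(y,\cdot)$. The function $\psi$ is locally $1$-Lipschitz outside $\overline B(x,r)$. Take
\[
\zeta=e^{-\varepsilon\psi}\min\{1,(d(\cdot,F)-1)^+\}
\]
in \eqref{energy}. The term coming from $\nabla\psi$ is absorbed on the left, and we obtain
\begin{equation}\label{collar}
\int\zeta W\leq2C_0\int_{\{1<d(\cdot,F)<2\}}e^{-\varepsilon\psi}\,W .
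\end{equation}
Let $1<d(z,F)<2$. If $d(x,z)<r+2$, then $\psi(z)\geq d(y,z)\geq(K-1)r-2$. Otherwise $z$ is joined to $E$ by a segment of length less than $2$, which avoids $B(x,r)$. In this case $z\in B(x,R+2)$ and $\psi(z)\geq KR-2$. By volume comparison, the points of the first kind are covered by at most $Ce^{\kappa r}$ balls of radius $1/2$ centered at such points. Those of the second kind are covered in the same way by at most $Ce^{\kappa R}$ balls. By \eqref{cacc}, the right side of \eqref{collar} is at most
\[
Ce^{(\kappa-\varepsilon(K-1))r}+Ce^{(\kappa-\varepsilon K)R}.
\]
Choose $K\geq4$ with $\varepsilon(K-1)\geq\kappa+1+\beta$. Then this is at most $Ce^{-(1+\beta)r}$.

Finally, $d(x,y)\geq r+3$ and $d_{x,r}(y,E)\geq4$, so $d(y,F)\geq3$. Thus $\zeta\geq e^{-\varepsilon}$ on $B(y,1)$, and (L1) gives $v(y)^{1+\beta}\leq C\int\zeta W\leq Ce^{-(1+\beta)r}$.
\end{proof}

\begin{definition}\label{small}
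Let $T\geq1$ and $s>0$. A closed set $E$ is \emph{$(T,s)$-small at $x$} if $E\subset\overline B(x,Ts)\setminus B(x,s)$ and the diameter of $E$ for $d_{x,s}$ is at most $Ts$. We put
\begin{align*}
\omega(T,s)&:=\sup\{v(x):\ x\in M,\ E\text{ is $(T,s)$-small at }x,\ v\in\mathcal S(E)\},\\
m(T)&:=\limsup_{s\to\infty}\omega(T,s).
\end{align*}
\end{definition}

Both functions take values in $[0,1]$ and are nondecreasing in $T$. If $E$ is $(T,s)$-small at $x$ and $d(x,x')\leq\ell<s$, then $B(x',s-\ell)\subset B(x,s)$, and therefore
\begin{equation}\label{base}
E\ \text{ is }\ \Big(\frac{Ts+\ell}{s-\ell},\,s-\ell\Big)\text{-small at }x'.
\end{equation}
The quantity $\omega$ is used through the next lemma.

\begin{lemma}\label{local}
Let $b\in\mathcal E$, let $v$ be a $b$-subsolution in a neighborhood of $\overline B(x,R)$, and let $E\subset S(x,R)$ be $(T,s)$-small at $x$. If $v\leq\nu$ on $\overline B(x,R)$ and $v\leq\mu$ on $S(x,R)\setminus E$, then
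\[
v(x)\leq\mu+(\nu-\mu)^+\,\omega(T,s).
\]
\end{lemma}

\begin{proof}
We may assume $\mu<\nu$. Define $w$ on $M\setminus E$ by $w=(v-\mu)^+$ in $B(x,R)$ and $w=0$ elsewhere. It is locally Lipschitz. Let $\eta\geq0$ be a test function in $M\setminus E$ and put $\theta=\min\{1,w/\tau\}$. Then $\eta\theta$ is a test function for $v$, and $\langle X_b(\nabla v),\nabla\theta\rangle\geq0$. Hence $\int\theta\langle X_b(\nabla v),\nabla\eta\rangle\leq0$. Letting $\tau\downarrow0$, we see that $w$ is a $b$-subsolution in $M\setminus E$. By \eqref{scale}, $w/(\nu-\mu)\in\mathcal S(E)$.
\end{proof}

The following lemma is where we use the invariance of the equation under $\Gamma$.

\begin{lemma}\label{half}
$m(T)\leq1/2$ for every $T$.
\end{lemma}

\begin{proof}
Since $m$ is nondecreasing, it is enough to consider a point $T$ at which $m$ is continuous and positive. Choose $s_j\to\infty$, points $x_j$, nonempty sets $E_j$ which are $(T,s_j)$-small at $x_j$, and $v_j\in\mathcal S(E_j)$, such that $v_j(x_j)\to m(T)$. After applying elements of $\Gamma$, we may assume that all $x_j$ lie in a fixed ball $B(o,D)$.

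\medskip
\textbf{Claim 1.} $v_j\to m(T)$ in measure on every ball $B(o,L)$.

Let $L>D$ and $T'>T$. By \eqref{base}, for large $j$ the set $E_j$ is $(T',s_j-5L)$-small at every point of $B(o,4L)$. Hence the numbers $\nu_j=\sup_{B(o,4L)}v_j$ satisfy $\limsup\nu_j\leq m(T')$. Letting $T'\downarrow T$ and using $\nu_j\geq v_j(x_j)$, we get $\nu_j\to m(T)$. The functions $\nu_j-v_j$ are nonnegative supersolutions in $B(o,4L)$, and their values at $x_j$ tend to $0$. The claim follows from (L2).

\medskip
Choose $y_j\in E_j$. Passing to a subsequence, we may assume that $y_j$ converges to a point of $\bd$. Put
\[
r_j=\frac{s_j}{4K},\qquad R_j=(T+1)s_j .
\]
The ratio $R_j/r_j$ does not depend on $j$. By Lemma \ref{apart} (see the Appendix) there is a single element $\gamma\in\Gamma$ such that
\begin{equation}\label{far}
d_{o,r_j}(y_j,\gamma y_j)\geq(K+2)R_j\qquad\text{for all large }j .
\end{equation}
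Let $E_j'=\gamma E_j$ and $v_j'=v_j\circ\gamma^{-1}\in\mathcal S(E_j')$. Note that $v_j$ and $v_j'$ are subsolutions of the same equation.

\medskip
\textbf{Claim 2.} For large $j$, $v_j+v_j'\leq1+Ce^{-r_j}$ in $M\setminus(E_j\cup E_j')$.

For large $j$, both $E_j$ and $E_j'$ lie in $\overline B(o,R_j)\setminus B(o,s_j/2)$, and each has diameter at most $Ts_j$ for $d_{o,r_j}$. If $d(y,E_j)\leq1$, then $d(o,y)\geq s_j/4=Kr_j$ and, by \eqref{far},
\[
d_{o,r_j}(y,E_j')\geq(K+2)R_j-2Ts_j-1\geq KR_j .
\]
Lemma \ref{agmon} gives $v_j'(y)\leq Ce^{-r_j}$. In the same way, $v_j\leq Ce^{-r_j}$ within distance $1$ of $E_j'$. As $v_j,v_j'\leq1$, the set where the claimed inequality fails has distance at least $1$ from $E_j\cup E_j'$. This set is also bounded. Since $1+Ce^{-r_j}-v_j'$ is a supersolution, the claim follows from Lemma \ref{comp}(i).

\medskip
The element $\gamma$ does not depend on $j$, so Claim 1 implies that $v_j+v_j'\to2m(T)$ in measure on $B(o,1)$. By Claim 2, $2m(T)\leq1$.
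\end{proof}

\begin{lemma}\label{zero}
$m(T)=0$ for every $T$.
\end{lemma}

\begin{proof}
Let $s\geq2K$, let $E\neq\emptyset$ be $(T,s)$-small at $x$, and let $v\in\mathcal S(E)$. By \eqref{base} with $\ell=s/2$,
\[
v\leq\omega(2T+1,s/2)\quad\text{on }\overline B(x,s/2).
\]
Put $r=s/(2K)$ and
\[
E'=\{y\in S(x,s/2):\ d_{x,r}(y,E)\leq KTs\}.
\]
Lemma \ref{agmon}, with $R=Ts$, gives $v\leq Ce^{-r}$ on $S(x,s/2)\setminus E'$. The set $E'$ is closed, and its diameter for $d_{x,r}$ is at most $(2K+1)Ts$. Thus it is $(T',r)$-small at $x$, where $T'=2K(2K+1)T$. Applying Lemma \ref{local} and taking the supremum over $x$, $E$ and $v$, we obtain
\[
\omega(T,s)\leq Ce^{-s/(2K)}+\omega\Big(2T+1,\frac s2\Big)\,\omega\Big(T',\frac s{2K}\Big).
\]
Hence $m(T)\leq m(2T+1)\,m(T')$. The number $m_*=\sup_Tm(T)$ therefore satisfies $m_*\leq m_*^2$. Since $m_*\leq1/2$ by Lemma \ref{half}, we conclude that $m_*=0$.
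\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
By Lemma \ref{zero} we can fix $s$ with $\omega(20,s)\leq1/7$. Let $\rho=d(\cdot,A)$ and $v\in\mathcal S(A)$. For $k\geq1$ put
\[
N_k=\sup\{v(x):\ \rho(x)\geq2sk\},
\]
with $\sup\emptyset=0$. This sequence is nonincreasing, and it is eventually zero because $v$ vanishes outside a bounded set.

Let $k\geq3$ and $\rho(x)\geq2sk$. By Lemma \ref{star} (see the Appendix), the set
\[
E=\{y\in S(x,4s):\ \rho(y)\leq\rho(x)+2s\}
\]
is $(20,s)$-small at $x$. We have $v\leq N_{k-2}$ on $\overline B(x,4s)$ and $v\leq N_{k+1}$ on $S(x,4s)\setminus E$. Applying Lemma \ref{local} and taking the supremum over $x$, we get
\[
N_k-N_{k+1}\leq\tfrac17\,(N_{k-2}-N_{k+1}).
\]
For the differences $D_k=N_k-N_{k+1}\in[0,1]$ this reads $D_k\leq\frac16(D_{k-1}+D_{k-2})$. By induction $D_k\leq2^{2-k}$, and so $N_k=\sum_{i\geq k}D_i\leq2^{3-k}$. This proves the theorem with $\delta=(\log2)/(2s)$.
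\end{proof}

\begin{proof}[Proof of Theorem \ref{barriers}]
Let $A$ be star-shaped with respect to $o$, let $\rho=d(\cdot,A)$, and put $A_t=\{\rho\leq t\}$. By convexity of the distance between two geodesics issuing from $o$, each $A_t$ is star-shaped. Moreover $d(\cdot,A_t)=(\rho-t)^+$.

\medskip
\textbf{Claim 1.} There are constants $c_0>0$ and $C_1\geq1$ such that, for every $b\in\mathcal E$, there is a $b$-solution $u$ in $\{\rho>2\}$ with
\[
0\leq u\leq C_1e^{-\delta\rho},\qquad|\nabla u|\leq C_1,\qquad u\geq c_0\ \text{ on }\{2<\rho\leq3\}.
\]

The set $U_R=B(o,R)\setminus A_1$ has an exterior ball at every boundary point. Let $u_R$ be the $b$-solution in $U_R$ with boundary values $(2-\rho)^+$, given by (L4). Then $0\leq u_R\leq1$. For $\tau>0$, the function $(u_R-\tau)^+$, restricted to $\{\rho>2\}$ and extended by zero outside $B(o,R)$, belongs to $\mathcal S(A_2)$. Theorem \ref{decay} gives $u_R\leq16e^{-\delta(\rho-2)}$.

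For the lower bound, put
\begin{equation}\label{g}
g(r)=\int_r^4b^{-1}(\theta e^{-\kappa t})\,dt,\qquad1\leq r\leq4,
\end{equation}
where $\theta>0$ is chosen so that $g(1)=1$. Since $b^{-1}(\mu t)\geq\mu^{1/\alpha}b^{-1}(t)$ for $0<\mu\leq1$, we have $g(3)\geq c_0:=\frac13e^{-3\kappa/\alpha}$. Let $z\in A$ and $r=d(z,\cdot)$. Where $1<r<4$,
\[
\operatorname{div}X_b\big(\nabla g(r)\big)=-\operatorname{div}(\theta e^{-\kappa r}\nabla r)=\theta e^{-\kappa r}(\kappa-\Delta r)\geq0 .
\]
If $R>d(o,z)+4$, then $g(r)\leq u_R$ on the boundary of $B(z,4)\setminus A_1$, and hence inside this set. Thus $u_R\geq c_0$ on $\overline B(z,3)\setminus A_1$. By (L3), some sequence $u_{R_j}$ with $R_j\to\infty$ converges in $C^1_{\rm loc}(\{\rho>2\})$, and its limit has the required properties.

\medskip
\textbf{Claim 2.} There is a constant $c>0$ such that every star-shaped $A$ has a supersolution $\sigma_A$ of \eqref{Q} in $M$ with
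\[
\sigma_A=2c\ \text{ on }A_3,\qquad0\leq\sigma_A\leq\min\{2c,\,Ce^{-\delta\rho}\}.
\]

Define $\tilde a(t)=a(t)/a(1)$ for $t\leq1$ and $\tilde a(t)=t^{a'(1)/a(1)}$ for $t\geq1$. By \eqref{a2}, $\tilde a\in\mathcal E$. Put $\lambda=1/C_1$ and apply Claim 1 to $b=\tilde a_\lambda$. Then $\lambda u$ is an $\tilde a$-solution whose gradient has norm at most $1$, so it solves \eqref{Q}. Let $2c=\lambda c_0$, and put $\sigma_A=\min\{\lambda u,2c\}$ on $\{\rho>2\}$ and $\sigma_A=2c$ on $A_3$. The two definitions agree on the overlap, and $\sigma_A$ is a supersolution by Lemma \ref{comp}(ii).

\medskip
\textbf{Claim 3.} For each $k\geq1$, every star-shaped $A$ has a supersolution $\Sigma_A^k$ of \eqref{Q} in $M$ with $\Sigma^k_A=(k+1)c$ on $A_3$ and $0\leq\Sigma_A^k\leq C(k)e^{-\delta\rho}$.

Take $\Sigma_A^1=\sigma_A$. Fix $L>3$, independent of $A$, such that $\sigma_A<c$ where $\rho\geq L$. If the claim holds for $k$, put
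\[
\Sigma_A^{k+1}=
\begin{cases}
kc+\sigma_A&\text{where }\rho<L+3,\\
\min\{kc+\sigma_A,\ \Sigma^k_{A_L}\}&\text{where }\rho>L.
\end{cases}
\]
On the overlap, $kc+\sigma_A<(k+1)c=\Sigma^k_{A_L}$, so the definitions agree. The resulting function is a supersolution. It equals $(k+2)c$ on $A_3$, is at most $(k+2)c$ everywhere, and is at most $C(k)e^{-\delta(\rho-L)}$ where $\rho>L$. This proves the claim, and with it the first assertion of the theorem.

\medskip
Finally, a neighborhood $\Omega$ of $\xi\in\bd$ contains a truncated cone
\[
\{x\in M:\ \sphericalangle_o(x,\xi)<\vartheta,\ d(o,x)>R\},\qquad0<\vartheta<\pi/2,\quad R>0 .
\]
The complement $A$ of this cone in $M$ is star-shaped. If $\sphericalangle_o(x,\xi)\leq\vartheta/2$, comparison with the Euclidean plane gives
\[
d(x,A)\geq\min\{d(o,x)-R,\ d(o,x)\sin(\vartheta/2)\}.
\]
Hence $d(x,A)\to\infty$ as $x\to\xi$, and $\Sigma_A^k$ is a barrier of height $(k+1)c$ for $\xi$ and $\Omega$.
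\end{proof}

\section{Applications}

\qquad We first combine Theorem \ref{barriers} with rank rigidity. The obstruction in higher rank is the same as for the Laplacian: there are nonconstant invariant functions on $\bd$.

\begin{theorem}\label{char}
Let $M$ be a Hadamard manifold of dimension $n\geq2$ which admits a compact quotient, and let $a$ satisfy \eqref{a1} and \eqref{a2}. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ has rank one;
\item[(ii)] $M$ is regular at infinity with respect to $\Q$.
\end{enumerate}
If $\Q$ satisfies \textbf{(a)} and \textbf{(b)}, they are also equivalent to:
\begin{enumerate}
\item[(iii)] the asymptotic Dirichlet problem for $\Q$ is solvable.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{ab} and \ref{barriers}, it remains to show that (ii) and (iii)\ both fail if $M$ does not have rank one. By \cite{B2}, \cite{BS}, $M$ is then a Riemannian product or an irreducible symmetric space of noncompact type and rank at least two. After replacing $\Gamma$ by a subgroup of finite index, we can find a nonconstant $\Gamma$-invariant function $\varphi\in C^0(\bd)$, as follows.

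If $M$ is flat, we pass to the subgroup of translations, which acts trivially on $\bd$. If $M$ is any other product, we pass to the subgroup which preserves each de Rham factor. We then let $\varphi$ be the speed of the projection of a unit speed ray to one of the factors. In the symmetric case we intersect $\Gamma$ with the identity component of the isometry group. The space of orbits of that component in $\bd$ is a spherical Weyl chamber of positive dimension, and we take a nonconstant continuous function on it.

Normalize $\varphi$ so that $\varphi(\xi)=0$ and $\varphi(\xi')=1$ for some $\xi,\xi'\in\bd$, and fix $o\in M$. By cocompactness, $\Gamma o$ accumulates at every point of $\bd$. A solution $u$ with boundary values $\varphi$ would be unique, and hence $\Gamma$-invariant. This would give $\varphi(\xi)=u(o)=\varphi(\xi')$. So (iii) fails.

Suppose that (ii) holds. Choose closed neighborhoods $\Omega$ of $\xi$ and $\Omega'$ of $\xi'$ in $\overline M$ such that $\varphi<1/2$ on $\Omega\cap\bd$ and $\varphi>1/2$ on $\Omega'\cap\bd$. Let $\Sigma,\Sigma'$ be corresponding barriers of height $1$. For each $\gamma\in\Gamma$, the set $\Omega\cap\gamma^{-1}\Omega'$ is a compact subset of $M$, and outside it $1-\Sigma'\circ\gamma\leq\Sigma$. By Lemma \ref{comp} this inequality holds everywhere. Hence $\Sigma(\gamma_1o)+\Sigma'(\gamma_2o)\geq1$ for all $\gamma_1,\gamma_2\in\Gamma$. Letting $\gamma_1o\to\xi$ and $\gamma_2o\to\xi'$, we reach a contradiction.
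\end{proof}

\begin{theorem}\label{main}
Let $M$ be a Hadamard manifold of dimension $n\geq2$ which admits a compact quotient, and let $p>1$. If $M$ has rank one, then for every $\varphi\in C^0(\bd)$ there are unique functions $u\in C^\infty(M)\cap C^0(\overline M)$ and $v\in C^1(M)\cap C^0(\overline M)$ such that
\[
\mathcal M[u]=0,\qquad\Delta_pv=0\ \text{ weakly},\qquad u|_{\bd}=v|_{\bd}=\varphi .
\]
If $M$ does not have rank one, there is $\varphi\in C^0(\bd)$ for which neither problem has a solution.
\end{theorem}

\begin{proof}
For $\Delta_p$ we have $ta'/a=p-1$, and for $\mathcal M$ we have $ta'/a=1/(1+t^2)$. So \eqref{a2} holds in both cases. Conditions \textbf{(a)} and \textbf{(b)} for $\Delta_p$ follow from (L4) and (L3). For $\mathcal M$, condition \textbf{(a)} is the existence theorem for minimal graphs over smooth mean convex domains, which applies because geodesic balls are strictly convex. Condition \textbf{(b)} follows from the interior gradient estimate and elliptic regularity. See \cite{Sp} for both results, and compare the proof of \cite[Theorem 9]{RT}. The statement now follows from Theorems \ref{ab} and \ref{char}, since the function $\varphi$ constructed in the last proof does not depend on the operator.
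\end{proof}

Although the Dirichlet problem is not solvable in higher rank, bounded solutions still exist there, except in the flat case.

\begin{theorem}\label{liouville}
Let $M$ be a Hadamard manifold which admits a compact quotient, and let $\Q$ be $\mathcal M$ or $\Delta_p$, $p>1$. Then $\Q[u]=0$ has a nonconstant bounded solution in $M$ if and only if $M$ is not flat.
\end{theorem}

\begin{proof}
In $\mathbb R^n$ bounded solutions are constant, by the Harnack inequality for $\Delta_p$ and by \cite{BDM} for $\mathcal M$. If $M$ is not flat, let $N$ be a nonflat irreducible de Rham factor. Solutions on $N$ lift to solutions on $M$. The isometry group of $N$ acts cocompactly, and by Eberlein \cite{E} it is discrete unless $N$ is symmetric. Thus, if $N$ is not symmetric, it admits a compact quotient, it has rank one by rank rigidity, and Theorem \ref{main} applies to it.

If $N$ is symmetric, there is a Riemannian submersion with minimal fibers from $N$ onto a rank one symmetric space of noncompact type \cite{Bu}. The base has nonconstant bounded solutions by \cite[Theorems 9 and 14]{RT}. Since the fibers are minimal, horizontal lifting preserves the divergence of vector fields, so these solutions lift to solutions on $N$.
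\end{proof}

\begin{remark}\label{finite}\rm
Theorem \ref{main} fails for quotients of finite volume, even in dimension three and with bounded curvature. Let $F$ be a complete surface of finite area with a hyperbolic cusp and one boundary circle, which is a flat cylinder near the boundary and has bounded negative curvature elsewhere. Glue two copies of $F\times\partial F$ along their boundary tori, interchanging the two circles, and let $M$ be the universal cover. A geodesic which crosses the torus orthogonally has no orthogonal parallel Jacobi field, since such a field would have to be tangent to the circle factor of both pieces. So $M$ has rank one.

The cusp gives a convex subset $\{(z,t)\in\mathbb H^2\times\mathbb R:\operatorname{Im}z\geq1\}$ of $M$. Let $r$ be the hyperbolic distance from $z$ to $i$. If $r\to\infty$ and $t/r\to\lambda$, then $(z,t)$ tends to a point $\xi_\lambda\in\bd$, and $\lambda\mapsto\xi_\lambda$ is continuous and injective. Choose a continuous $\varphi:\bd\to[0,1]$ with $\varphi(\xi_1)=1$ and $\varphi(\xi_\lambda)=0$ for $0\leq\lambda\leq9/10$. Suppose that $u$ solves \eqref{Q} with these boundary values, where $a$ satisfies \eqref{a1} and \eqref{a2}.

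For large $\ell$, let $\sigma$ be the hyperbolic distance from $z$ to $\{|z|\leq e^{3\ell/5}\}$, and put
\begin{align*}
U&=\{\operatorname{Im}z>1,\ \sigma>\ell/10,\ r<2\ell,\ |t-\ell|<\ell/20\},\\
\Sigma&=\frac14+\frac{\ell}{10\sigma}+400\Big(\frac t\ell-1\Big)^2 .
\end{align*}
In $U$ we have $\Delta\sigma=\tanh\sigma$, and the Hessian of $\sigma$ vanishes on the span of $\nabla\sigma$ and $\partial_t$. Hence, with $w=|\nabla\Sigma|=O(\ell^{-1})$ and $\nu=\nabla\Sigma/w$,
\[
\frac{w}{a(w)}\,\Q[\Sigma]=\Delta\Sigma+\Big(\frac{wa'(w)}{a(w)}-1\Big)D^2\Sigma(\nu,\nu)\leq-\frac{\tanh(\ell/10)}{40\ell}+O(\ell^{-2})<0 .
\]
At points of $\partial U$ with $\operatorname{Im}z=1$ or $r=2\ell$ we have $r\geq6\ell/5$ and $0\leq t/r\leq7/8$, so $u\leq1/4$ there if $\ell$ is large. On the rest of $\partial U$ we have $\Sigma\geq1\geq u$. Therefore $u(ie^\ell,\ell)\leq\Sigma(ie^\ell,\ell)=1/2$. This is impossible, because $(ie^\ell,\ell)\to\xi_1$.
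\end{remark}

\subsection{Appendix}

We prove the two geometric lemmas used in Section 2. For $\xi,\xi'\in\bd$ let $\sphericalangle(\xi,\xi')=\sup_{q\in M}\sphericalangle_q(\xi,\xi')$, and let $\Td$ be the associated length metric, the Tits metric. It is lower semicontinuous for the cone topology, and $\Td(\xi,\xi')=\sphericalangle(\xi,\xi')$ whenever $\sphericalangle(\xi,\xi')<\pi$; see \cite[Section II.4]{B4}.

If $M$ has rank one and $\Gamma$ is discrete and cocompact, we also have the following two facts; see \cite{B1} and \cite[Section III.3]{B4}. Every $\Gamma$-orbit in $\bd$ is dense. Moreover, some element of $\Gamma$ has an axis which bounds no flat half plane, and each endpoint of this axis has infinite Tits distance from all other points of $\bd$.

\begin{lemma}\label{apart}
Let $M$ have rank one and let $\Gamma$ be discrete and cocompact. Let $r_j\to\infty$ and $y_j\to\xi\in\bd$, with $d(o,y_j)\geq2r_j$. For every positive integer $N$ there is $\gamma\in\Gamma$ such that $d_{o,r_j}(y_j,\gamma y_j)\geq Nr_j$ for all large $j$.
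\end{lemma}

\begin{proof}
There is $\xi'$ with $\Td(\xi,\xi')=\infty$, and $\xi'$ lies in the closure of $\Gamma\xi$. By lower semicontinuity we can choose $\gamma$ with $\Td(\xi,\gamma\xi)>N\pi/3$.

Suppose that, for infinitely many $j$, a curve of length less than $Nr_j$ joins $y_j$ to $\gamma y_j$ outside $B(o,r_j)$. Choose points $y_j=y_j^0,y_j^1,\dots,y_j^{2N}=\gamma y_j$ on it with $d(y_j^i,y_j^{i+1})\leq r_j/2$. Along a subsequence, $y_j^i\to\xi^i\in\bd$ for each $i$, where $\xi^0=\xi$ and $\xi^{2N}=\gamma\xi$. For fixed $q\in M$ and large $j$, triangle comparison gives
\[
\sphericalangle_q(y_j^i,y_j^{i+1})\leq\arcsin\frac{r_j/2}{r_j-d(o,q)} .
\]
Hence $\sphericalangle_q(\xi^i,\xi^{i+1})\leq\pi/6$ for every $q$, and so $\Td(\xi^i,\xi^{i+1})\leq\pi/6$. Summing over $i$ gives $\Td(\xi,\gamma\xi)\leq N\pi/3$, a contradiction.
\end{proof}

\begin{lemma}\label{star}
Let $A$ be a star-shaped subset of a Hadamard manifold, let $\rho=d(\cdot,A)$, and suppose that $\rho(x)\geq s>0$. Then
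\[
E=\{y\in S(x,4s):\ \rho(y)\leq\rho(x)+2s\}
\]
is $(20,s)$-small at $x$.
\end{lemma}

\begin{proof}
Let $r=d(x,\cdot)$, and let $P:M\setminus B(x,s)\to S(x,s)$ be the radial projection. We first show that $P$ maps every unit speed geodesic segment $c$ outside $B(x,s)$ to a curve of length at most $\pi s$. This is clear if $c$ is radial. Otherwise let $\vartheta\in(0,\pi)$ be the angle between $c'$ and $\nabla r$. The Hessian and Rauch comparison theorems give
\[
(\cos\vartheta)'=D^2r(c',c')\geq\frac{\sin^2\vartheta}{r},\qquad|(P\circ c)'|\leq\frac{s\sin\vartheta}{r} .
\]
Thus $|(P\circ c)'|\leq-s\vartheta'$, and the bound follows by integration.

Let $A$ be star-shaped with respect to $o$. Given $y\in E$, choose $z\in A$ with $d(y,z)=\rho(y)$. Every $q\in[y,z]$ satisfies
\[
2d(x,q)\geq d(x,y)+d(x,z)-d(y,z)\geq4s+\rho(x)-\rho(y)\geq2s,
\]
so $[y,z]$ avoids $B(x,s)$. The segment $[z,o]$ also avoids $B(x,s)$, because it lies in $A$. Go radially from $y$ to $P(y)$, and then follow the projections of $[y,z]$ and $[z,o]$. This curve shows that
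\[
d_{x,s}(y,P(o))\leq3s+2\pi s<10s .
\]
Since $P(o)$ does not depend on $y$, the diameter of $E$ for $d_{x,s}$ is at most $20s$.
\end{proof}

\end{document}
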